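\documentclass{amsproc}
\usepackage{amsfonts, amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lin}{span}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ss}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Inclusion--exclusion, sparse polynomials and M\"obius functions]
{Inclusion--exclusion formulas, sparse polynomials and M\"obius
functions of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of a region of a Venn diagram is the least $\ell_1$-norm of
a formula expressing its measure through the measures of
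intersections. We prove the following: (1) in any diagram with $m$
regions the geometric mean of the costs is at most $\sqrt m$, and the
classical inclusion--exclusion formulas attain this value; (2) all
but an $\varepsilon$-fraction of the regions have cost
$m^{O(\log(1/\varepsilon))}$, whatever the number of sets; (3) a
lattice with $m$ elements satisfies
$\prod_x\sum_y|\mu(x,y)|\leqslant m^{m/2}$, with equality iff it is
Boolean; (4) the coefficients of a Boolean function with $m$
monomials have geometric mean at most $\sqrt m$ in absolute value,
and the exponent $1/2$ is optimal. These are averaged forms of three
known problems asking for polynomial bounds. The worst-case problems
themselves are not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{sectIntro}

M\"obius inversion connects set systems, Boolean functions and
lattices. In each of these subjects one would like to know whether
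the coefficients produced by the inversion are polynomial in the size
of the object.

For $n$ sets whose Venn diagram has $m$ nonempty regions, X.\,Goaoc,
J.\,Matou\v{s}ek, P.\,Pat\'ak, Z.\,Safernov\'a and M.\,Tancer
\cite{GMPST} found a formula for the measure of the union with
$m^{O(\log^2n)}$ terms and coefficients $\pm1$. They asked whether a
polynomial number of terms is enough. They also showed that the
$\ell_1$-norm of the coefficients may have to be as large as
$m^{2-\varepsilon}$, and that inversion over the poset of regions may
produce exponentially large coefficients.

For a Boolean function of $n$ variables whose multilinear polynomial
has $m$ monomials, A.\,Knop, S.\,Lovett, S.\,McGuire and W.\,Yuan
bounded the sum of absolute values of the coefficients by
$n^{O(\log^5m)}$. They conjectured a bound polynomial in $m$
\cite[Claim 6.4, Conjecture 6.5]{KLMY}.

The oldest of the three problems concerns the largest value of the
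M\"obius function of a lattice with $m$ elements, see the exercises
in \cite[Ch.\,3]{St} and the work of G.\,M.\,Ziegler \cite{Zieg}. For
general posets the maximum is exponential \cite{Zieg}, while lattices
of subspaces give $m^{2-\varepsilon}$.

We do not obtain a polynomial bound for the largest coefficient in
any of these problems. What we solve exactly is the extremal problem
in which the maximum of the costs is replaced by their geometric
mean. On this scale no set system is worse than sets in general
position with the same number of regions. As a consequence the
polynomial bounds hold outside an arbitrarily small fixed fraction of
regions, monomials or elements. For general set systems our formulas
have real coefficients, so the restriction to $\pm1$ in \cite{GMPST}
is not addressed.

The closest earlier technique is the determinant of B.\,Lindstr\"om
\cite{Lin} and H.\,S.\,Wilf \cite{Wilf}, see remark \ref{remLW}. The
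unitriangular matrix used in the proof also appears in \cite{GMPST},
where it is inverted. We orthogonalize its rows instead, and then
pass to intersections that need not correspond to regions. The plan
of the paper is the following:
\begin{enumerate}
\item Formulas for regions and their costs. Section
\ref{sectPrelim}.

\item The main inequality, theorem \ref{thmMain}. Section
\ref{sectProduct}.

\item Polynomial bounds for almost all regions. Section
\ref{sectTail}.

\item In section \ref{sectLattices} the inequality is applied to
lattices, and the case of equality is described. Face lattices of
polytopes and hyperplane arrangements serve as examples.

\item In section \ref{sectPoly} we treat sparse polynomials and show
that the exponent $1/2$ cannot be lowered even for a single Boolean
function.
\end{enumerate}

We write $[n]=\{1,\ldots,n\}$. A \emph{diagram} is any nonempty
family $\V\subseteq2^{[n]}$; its members are called regions. For a
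real function $\nu$ on a finite set, $\|\nu\|_1$ is the sum of
absolute values and $\|\nu\|_2$ is the Euclidean norm. For
$\nu\colon2^{[n]}\to\Ro$ we put
$$
\hat\nu(Y)=\sum_{Z\subseteq Y}\nu(Z),
$$
so that $|\hat\nu(Y)|\leqslant\|\nu\|_1$. All posets are finite, and
$\mu$ denotes the M\"obius function. Standard facts about it can be
found in \cite[Ch.\,3]{St}.

\section{Regions and their formulas}\label{sectPrelim}

Let $F_1,\ldots,F_n$ be measurable subsets of a nonempty space
$\Omega$. For $Z\subseteq[n]$ let $F_Z=\bigcap_{i\in Z}F_i$, with
$F_\varnothing=\Omega$. Let $\reg(X)$ be the set of points that lie
in $F_i$ exactly for $i\in X$. The Venn diagram of the system is
$\V=\{X\mid\reg(X)\neq\varnothing\}$. The set $F_Z$ is the disjoint
union of $\reg(Y)$ over $Y\supseteq Z$. Hence for every finite
measure $\lambda$ and every $\nu$ we have
\begin{equation}\label{eqMeasure}
\sum_Z\nu(Z)\lambda(F_Z)=\sum_{Y\in\V}\hat\nu(Y)\lambda(\reg(Y)).
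\end{equation}

\begin{defin}
Let $\V$ be a diagram and $X\in\V$. A function
$\nu\colon2^{[n]}\to\Ro$ is a \textbf{formula for $X$} if
$\hat\nu(X)=1$ and $\hat\nu(Y)=0$ for all other $Y\in\V$. The
\textbf{cost} $g(X)=g_\V(X)$ is the minimum of $\|\nu\|_1$ over all
formulas for $X$.
\end{defin}

By \eqref{eqMeasure} a formula for $X$ computes $\lambda(\reg(X))$
for every $\lambda$. Since $\hat\nu(X)=1$, we always have
$g(X)\geqslant1$.

\begin{ex}\label{exFull}
The classical formula $\nu(Z)=(-1)^{|Z\setminus X|}$ for
$Z\supseteq X$, and $\nu(Z)=0$ otherwise, is a formula for $X$ in any
diagram. In particular the cost is well defined. If $\V=2^{[n]}$,
there is no other formula, so $g(X)=2^{n-|X|}$. In this case $m=2^n$
and
$$
\prod_{X\in\V}g(X)=2^{n2^{n-1}}=m^{m/2}.
$$
\end{ex}

The next lemma shows that only the regions containing $X$ have to be
taken into account.

\begin{lemma}\label{lemmaShift}
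Let $X\in\V$. Suppose that $\hat\nu(X)=1$ and that $\hat\nu(Y)=0$ for
all $Y\in\V$ with $Y\supsetneq X$. Then there is a formula $\nu'$ for
$X$, supported on supersets of $X$, with
$\|\nu'\|_1\leqslant\|\nu\|_1$.
\end{lemma}

\begin{proof}
Put $\nu'(Z')=\sum_{Z\colon Z\cup X=Z'}\nu(Z)$. Then
$\|\nu'\|_1\leqslant\|\nu\|_1$ and
$$
\widehat{\nu'}(Y)=\sum_{Z\colon Z\cup X\subseteq Y}\nu(Z).
$$
The last sum equals $\hat\nu(Y)$ if $Y\supseteq X$, and it is empty
otherwise.
\end{proof}

\section{The product of costs}\label{sectProduct}

\begin{thm}\label{thmMain}
For every diagram $\V$ with $m$ regions
\begin{equation}\label{eqMain}
\prod_{X\in\V}g(X)\leqslant m^{m/2}.
\end{equation}
Equality holds for $\V=2^{[n]}$.
\end{thm}

\begin{proof}
Call an ordering $X_1,\ldots,X_m$ of $\V$ \emph{admissible} if every
region comes after all regions that properly contain it. Fix such an
ordering. For $X\in\V$ let $a_X\in\Ro^\V$ be the indicator vector of
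$\{Z\in\V\mid Z\subseteq X\}$. Extending $\nu\in\Ro^\V$ by zero to
$2^{[n]}$, we have $\hat\nu(X)=\langle\nu,a_X\rangle$.

The matrix $\bigl(a_{X_i}(X_j)\bigr)_{i,j}$ is upper triangular with
ones on the diagonal. Let $u_i$ be the component of $a_{X_i}$
orthogonal to $a_{X_1},\ldots,a_{X_{i-1}}$. Orthogonalization does
not change the determinant, so
\begin{equation}\label{eqVolume}
\prod_{i=1}^m\|u_i\|_2=1.
\end{equation}
Put $\nu_i=u_i/\|u_i\|_2^2$. Then $\hat\nu_i(X_i)=1$ and
$\hat\nu_i(X_j)=0$ for $j<i$. All regions properly containing $X_i$
are among these $X_j$. Lemma \ref{lemmaShift} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eqCS}
g(X_i)\leqslant\|\nu_i\|_1\leqslant\sqrt m\,\|\nu_i\|_2
=\frac{\sqrt m}{\|u_i\|_2}.
\end{equation}
Multiplying these inequalities and using \eqref{eqVolume}, we get
\eqref{eqMain}. The last claim is example \ref{exFull}.
\end{proof}

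\begin{rem}
The proof is effective. The vectors $\nu_i$ are rational and are
found in $O(m^3)$ arithmetic operations from the inclusion matrix of
$\V$. The resulting formula for $X$ has at most $m$ terms, all of the
form $F_{X\cup Z}$ with $Z\in\V$.
\end{rem}

\begin{cor}\label{corFilter}
Let $\W\subseteq\V$ be a nonempty subfamily such that $X\in\W$,
$Y\in\V$ and $Y\supseteq X$ imply $Y\in\W$. Then
$\prod_{X\in\W}g_\V(X)\leqslant|\W|^{|\W|/2}$.
\end{cor}

\begin{proof}
By lemma \ref{lemmaShift} we have $g_\V(X)\leqslant g_\W(X)$ for
$X\in\W$. Apply theorem \ref{thmMain} to $\W$.
\end{proof}

\section{Formulas for almost all regions}\label{sectTail}

Theorem \ref{thmMain} holds for arbitrary diagrams, so it can be
applied again to the family of expensive regions. The following lemma
compares the two costs.

\begin{lemma}\label{lemmaSub}
If $X\in\W\subseteq\V$, then
$$
g_\V(X)\leqslant g_\W(X)\Bigl(1+\sum_{Y\in\V\setminus\W}g_\V(Y)\Bigr).
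$$
\end{lemma}

\begin{proof}
Let $\nu$ be a cheapest formula for $X$ in $\W$. For
$Y\in\V\setminus\W$ let $\nu_Y$ be a cheapest formula for $Y$ in
$\V$. Then
$$
\nu-\sum_{Y\in\V\setminus\W}\hat\nu(Y)\,\nu_Y
$$
is a formula for $X$ in $\V$, and $|\hat\nu(Y)|\leqslant g_\W(X)$ for
every $Y$.
\end{proof}

\begin{thm}\label{thmTail}
Let $\V$ be a diagram with $m$ regions and let $t\geqslant1$ be an
integer. Then fewer than $m/2^t$ regions have cost greater than
$m^{2t-1}$.
\end{thm}

\begin{proof}
Let $\W=\{X\in\V\mid g_\V(X)>m\}$ and $w=|\W|$. If $w=0$, which
includes the case $m=1$, there is nothing to prove. Otherwise, since
all costs are at least $1$, theorem \ref{thmMain} gives
$m^w<m^{m/2}$. Thus $w<m/2$, which is the claim for $t=1$.

Suppose that the claim holds for $t$ and for all diagrams. For
$X\in\W$ lemma \ref{lemmaSub} gives
$$
g_\V(X)\leqslant\bigl(1+(m-1)m\bigr)g_\W(X)\leqslant m^2g_\W(X).
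$$
If $g_\V(X)>m^{2t+1}$, then $X\in\W$, and therefore
$g_\W(X)>m^{2t-1}\geqslant w^{2t-1}$. By the hypothesis applied to
$\W$, the number of such $X$ is less than $w/2^t<m/2^{t+1}$.
\end{proof}

\begin{cor}\label{corUnion}
Let $\Omega=F_1\cup\ldots\cup F_n$ consist of $m$ regions and let
$t\geqslant1$ be an integer. There are a union $E$ of fewer than
$m/2^t$ regions and real numbers $\alpha_Z$ with
$\sum_Z|\alpha_Z|\leqslant m^{2t}$ such that
$$
\lambda(\Omega\setminus E)=\sum_{Z\neq\varnothing}\alpha_Z\lambda(F_Z)
$$
for every finite measure $\lambda$.
\end{cor}

\begin{proof}
Add up cheapest formulas for all regions of cost at most $m^{2t-1}$.
Since $\varnothing\notin\V$, lemma \ref{lemmaShift} allows us to take
them supported on nonempty sets.
\end{proof}

\begin{rem}\label{remShort}
Once $2^t\geqslant m$, there are no exceptional regions, and we get
the bound $m^{O(\log m)}$ for all costs. The argument gives a
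polynomial bound only for fixed $t$. This is where it falls short of
the problems quoted in section \ref{sectIntro}.
\end{rem}

\section{M\"obius functions of lattices}\label{sectLattices}

For diagrams closed under intersection the costs can be written down.

\begin{lemma}\label{lemmaClosed}
If $\V$ is closed under intersection, then
$g(X)=\sum_{Y\in\V,\,Y\supseteq X}|\mu(X,Y)|$, where $\mu$ is the
M\"obius function of $(\V,\subseteq)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a formula for $X$. Discard $\nu(Z)$ if $Z$ lies in no
region. Otherwise move this value to the least region containing $Z$.
This preserves $\hat\nu$ on $\V$ and does not increase $\|\nu\|_1$.
So a cheapest formula can be taken supported on $\V$. By M\"obius
inversion the only such formula is $Y\mapsto\mu(X,Y)$.
\end{proof}

\begin{thm}\label{thmLattice}
For every lattice $L$ with $m$ elements
\begin{equation}\label{eqLattice}
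\prod_{x\in L}\ \sum_{y\geqslant x}|\mu(x,y)|\leqslant m^{m/2}.
\end{equation}
Equality holds if and only if $L$ is Boolean. For each integer
$t\geqslant1$, fewer than $m/2^t$ of the factors exceed $m^{2t-1}$.
\end{thm}

\begin{proof}
The principal ideals of $L$ form a diagram $\V\cong L$ that is closed
under intersection. The inequality and the last claim follow from
lemma \ref{lemmaClosed} and theorems \ref{thmMain} and \ref{thmTail}.
Boolean lattices give equality by example \ref{exFull}.

Now suppose that equality holds. We use the notation of the proof of
theorem \ref{thmMain}. For every admissible ordering all inequalities
in \eqref{eqCS} are equalities. Thus $\|u_i\|_2=\sqrt m/g(X_i)$, and
all coordinates of $u_i$ have the same absolute value.

1) For $X\in\V$ let $u_X$ be the component of $a_X$ orthogonal to
$\{a_Y\mid Y\supsetneq X\}$. There is an admissible ordering in which
exactly these $Y$ precede $X$, so $\|u_X\|_2=\sqrt m/g(X)$. In an
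arbitrary admissible ordering $u_i$ is an orthogonal projection of
$u_{X_i}$, and the two vectors have the same length. Hence they
coincide. It follows that the vectors $u_X$ are pairwise orthogonal
and that
\begin{equation}\label{eqSpan}
\lin\{u_Y\mid Y\supseteq X\}=\lin\{a_Y\mid Y\supseteq X\}.
\end{equation}

2) Let $h_X$ be the positive multiple of $u_X$ with coordinates
$\pm1$. By \eqref{eqSpan} it is constant on $\{Z\mid Z\subseteq X\}$.
The constant is $1$, because $\langle h_X,a_X\rangle>0$. Let $d(X)$
be the number of regions contained in $X$, and $e(X)$ the number of
regions containing $X$. For $Y\supseteq X$ we have
$\langle a_X,h_Y\rangle=d(X)$, so
$a_X=\frac{d(X)}m\sum_{Y\supseteq X}h_Y$. Evaluation at $X$ gives
$d(X)e(X)=m$. Therefore
\begin{equation}\label{eqExpand}
e(X)\,a_X=\sum_{Y\supseteq X}h_Y.
\end{equation}

3) Let $T$ be the greatest element of $\V$; then $h_T$ is the
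constant $1$. For a coatom $C$ equation \eqref{eqExpand} gives
$h_C=2a_C-1$. If $X\not\subseteq C$, the same equation gives
$\langle a_X,h_C\rangle=0$, that is,
\begin{equation}\label{eqHalf}
d(X\cap C)=d(X)/2.
\end{equation}

4) Every region is an intersection of coatoms, $T$ being the empty
intersection. Indeed, let $X$ be a maximal counterexample, and let
$X'$ be the intersection of all coatoms containing $X$. Then
$X\subsetneq X'\subsetneq T$. By maximality every region properly
containing $X$ contains $X'$. So \eqref{eqExpand} gives
$h_X=e(X)a_X-e(X')a_{X'}$. This vector vanishes at $T$, which is
impossible.

5) Write the least region as $C_1\cap\ldots\cap C_r$ with coatoms
$C_i$ and with $r$ minimal. No $C_i$ contains the intersection of the
others. Applying \eqref{eqHalf} $r$ times, we get $m=2^r$. For the
same reason $\bigcap_{i\in I}C_i\subseteq\bigcap_{j\in J}C_j$ holds
exactly when $J\subseteq I$. These $2^r$ intersections exhaust $\V$,
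so $\V$ is Boolean.
\end{proof}

Passing to the dual lattice gives the same statement for the sums
$\sum_{y\leqslant x}|\mu(y,x)|$.

\begin{cor}\label{corMu}
Let $L$ be a lattice and $M=\{x\in L\mid\mu(x,\hat1)\neq0\}$. Then
$$
\prod_{x\in M}|\mu(x,\hat1)|\leqslant|M|^{|M|/2}.
$$
\end{cor}

\begin{proof}
Let $\V$ consist of the principal ideals of the elements of $M$, and
put $c_X=\mu(x,\hat1)$ for the ideal $X$ of $x$. For $Z\subseteq L$
the sum $\sum_{Y\supseteq Z}c_Y$ is $1$ if $\bigvee Z=\hat1$, and $0$
otherwise. If $\nu$ is a formula for $X$, then
\begin{equation}\label{eqDual}
c_X=\sum_{Y\in\V}c_Y\hat\nu(Y)=\sum_Z\nu(Z)\sum_{Y\supseteq Z}c_Y.
\end{equation}
Thus $|c_X|\leqslant g_\V(X)$, and theorem \ref{thmMain} applies.
\end{proof}

\begin{ex}
For a convex polytope $P$ let $f(P)$ be the number of its faces,
including $\varnothing$ and $P$. In the face lattice $|\mu(x,y)|=1$
for all $x\leqslant y$. The dual form of theorem \ref{thmLattice}
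gives
$$
\prod_{F}f(F)\leqslant f(P)^{f(P)/2},
$$
where $F$ runs over all faces. Equality holds only for simplices.
\end{ex}

\begin{ex}
Consider a central real hyperplane arrangement with $m$ flats, ordered
by reverse inclusion. By Zaslavsky's theorem \cite{Zas}, the
hyperplanes not containing a flat $x$ cut it into
$\sum_{y\geqslant x}|\mu(x,y)|$ chambers. The geometric mean of these
chamber numbers is therefore at most $\sqrt m$.
\end{ex}

\begin{rem}
Let $K$ be a simplicial complex with $m$ faces, including the empty
one, and let $\V$ consist of the complements of the faces. A formula
for $[n]\setminus\sigma$ may be taken supported on supersets of this
set, and then it is the classical one. So the cost is $2^{|\sigma|}$,
and \eqref{eqMain} becomes
$\sum_{\sigma\in K}|\sigma|\leqslant\frac12m\log_2m$. This special
case is the classical edge-isoperimetric inequality for the cube, see
\cite{Har}.
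\end{rem}

\section{Coefficients of sparse polynomials}\label{sectPoly}

Let $\Ss\subseteq2^{[n]}$ be a family of $m\geqslant1$ sets. A
polynomial \emph{supported on $\Ss$} is a real polynomial
$f=\sum_{S\in\Ss}c_S\prod_{i\in S}x_i$. Let $\|f\|_\infty$ be the
maximum of $|f|$ on $\{0,1\}^n$.

\begin{thm}\label{thmPoly}
Every polynomial $f$ supported on $\Ss$ satisfies
\begin{equation}\label{eqPoly}
\prod_{S\in\Ss}|c_S|\leqslant\bigl(\sqrt m\,\|f\|_\infty\bigr)^m.
\end{equation}
For every integer $t\geqslant1$ there is a subfamily $\Ss_t$ of fewer
than $m/2^t$ sets, independent of $f$, such that
$|c_S|\leqslant m^{2t-1}\|f\|_\infty$ for all
$S\in\Ss\setminus\Ss_t$.
\end{thm}

\begin{proof}
Let $\V=\{[n]\setminus S\mid S\in\Ss\}$. At the point of $\{0,1\}^n$
whose zero coordinates form the set $Z$, the value of $f$ is the sum
of those $c_S$ for which $[n]\setminus S\supseteq Z$. The computation
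\eqref{eqDual} gives
$|c_S|\leqslant g_\V([n]\setminus S)\|f\|_\infty$. It remains to
apply theorems \ref{thmMain} and \ref{thmTail}.
\end{proof}

\begin{cor}\label{corBool}
Let $f\colon\{0,1\}^n\to\{0,1\}$ have exactly $m\geqslant1$
monomials. Then
$$
\sum_{S\colon c_S\neq0}\log_2|c_S|\leqslant\tfrac12m\log_2m.
$$
For every integer $t\geqslant1$, after fewer than $m/2^t$
coefficients are omitted, the absolute values of the others add up to
at most $m^{2t}$.
\end{cor}

\begin{rem}\label{remLW}
Inequality \eqref{eqPoly} can also be read off from the
Lindstr\"om--Wilf determinant \cite{Lin,Wilf}. If $\mathbf 1_S$ is
the indicator vector of $S$, the matrix
$\bigl(f(\mathbf 1_{S\cap S'})\bigr)_{S,S'\in\Ss}$ has determinant
$\prod_Sc_S$, and Hadamard's inequality applies. That argument
concerns one polynomial at a time. Theorem \ref{thmMain} gives the
same bound when each coefficient is maximized over its own
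polynomial.
\end{rem}

\begin{prop}\label{propSharp}
The constant $1/2$ in corollaries \ref{corMu} and \ref{corBool}
cannot be replaced by a smaller one.
\end{prop}

\begin{proof}
We use the lattice $L$ of subspaces of $V=\Fq^{2r}$, the standard
source of large M\"obius values. For a subspace $U$ of codimension
$j$ one has $|\mu(U,V)|=q^{j(j-1)/2}$. Take a variable $x_v$ for each
$v\in V$ and put
$$
f=\sum_{U\in L}\mu(U,V)\prod_{v\notin U}x_v.
$$
On $0/1$ points $f$ equals $1$ if the vectors $v$ with $x_v=0$ span
$V$, and $0$ otherwise. So $f$ is a Boolean function with $m=|L|$
monomials.

Fix $r$ and let $q\to\infty$. There are $(1+o(1))q^{j(2r-j)}$
subspaces of codimension $j$. Hence $m=(1+o(1))q^{r^2}$, and all but
$o(m)$ subspaces have codimension $r$. Therefore
$$
\sum_{U\in L}\log_2|\mu(U,V)|\geqslant
\Bigl(\frac12-\frac1{2r}-o(1)\Bigr)m\log_2m.
$$
Since $r$ is arbitrary, the proposition follows.
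\end{proof}

\begin{rem}
In the same example $|\mu(0,V)|=m^{2-1/r+o(1)}$. Thus individual
coefficients, and individual costs, can be far larger than their
geometric mean. Whether they are always bounded by a fixed power of
$m$ is left open.
\end{rem}

\end{document}
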